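# Adjunction and polar cylinders on rational surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that adjunction preserves the closure of the cone of cylindrical ample classes on a rational surface with quotient singularities. We then settle the conjecture of Cheltsov, Park and Won on polar cylinders in log del Pezzo surfaces. It holds outside finitely many hyperplanes, and it is false as stated for every Picard number at least two.

**Contents.** 1 Introduction · 2 Cylinders and polar cones · 3 Cylinders for adjoint divisors · 4 Ample divisors without cylinders · 5 Examples of log del Pezzo surfaces

## 1 Introduction

A smooth rational surface contains many cylinders, that is, open subsets of the form $Z\times\mathbf A^1$. Their existence becomes a delicate question once we fix an ample divisor $H$ and ask that the complement of the cylinder be the support of an effective divisor $\mathbf Q$-linearly equivalent to $H$. Such a cylinder is called $H$-polar. Kishimoto, Prokhorov and Zaidenberg showed that polar cylinders govern the actions of the additive group on affine cones [KPZ]; see [CPPZ] for a survey.

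Cheltsov, Park and Won conjectured that a log del Pezzo surface with a $(-K)$-polar cylinder has an $H$-polar cylinder for every ample $H$ [CPW2, Conjecture 1.2.5]. This is known for smooth surfaces [Pe, CPW2]. The Du Val del Pezzo surfaces with a $(-K)$-polar cylinder were classified in [CPW1]. Sawahara proved the conjecture for those of degree at least two [Sa1, Sa2], and Belousov and Viswanathan treat degree one [BV]. Polar cylinders in some surfaces with worse singularities are constructed in [KSW].

We begin with a statement that needs no classification and no positivity of $-K$. If $H$ has a polar cylinder, then each ample class $H+sK$ with $s>0$ is a limit of classes with polar cylinders (§3). It follows that, on any log del Pezzo surface with a $(-K)$-polar cylinder, the ample classes without one lie in finitely many hyperplanes.

These hyperplanes cannot be omitted. We give an obstruction to polar cylinders (§4) and apply it to explicit surfaces (§5). Each of them has a $(-K)$-polar cylinder, while a whole hyperplane section of its ample cone has none. The smallest has Picard number $2$, degree $3/7$, and singularities $D_5$ and $\frac17(1,3)$.

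### 1.1 Overview

The problems are stated in Definition 4. The table lists their solutions.

| problem | solution | answer |
|---|---|---|
| adjunction problem | Theorem 10.a | yes, after taking the closure |
| Cheltsov–Park–Won conjecture | Theorem 10.b | true outside finitely many hyperplanes |
| Cheltsov–Park–Won conjecture | Theorem 17 | false for each Picard number $\ge2$ |

### 1.2 Guide for reading

The parts of a statement are labelled a), b), and so on. Longer proofs are divided into numbered claims, each followed by its justification. The counterexamples in §4 and §5 can be read independently of §3. We use [KM] for the cone theorem and for singularities of pairs.

## 2 Cylinders and polar cones

**Definition 1 (surfaces).** We work over $\mathbf C$. Throughout, $S$ is a rational projective surface with quotient singularities. It is $\mathbf Q$-factorial, and numerical equivalence $\equiv$ of $\mathbf Q$-divisors coincides with $\mathbf Q$-linear equivalence. We write $N^1(S)$ for the real vector space of numerical classes. We call $S$ a *log del Pezzo surface* if $-K_S$ is ample.

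**Definition 2 (cylinder and polar cone).** A *cylinder* is an open subset $U\cong Z\times\mathbf A^1$, where $Z$ is a smooth affine curve. Since $U$ is affine, $S\setminus U$ is a union of curves $G_1,\dots,G_l$. The *polar cone* of $U$ is
$$\mathcal C(U)=\mathbf R_{>0}G_1+\dots+\mathbf R_{>0}G_l\subset N^1(S).$$
An ample class is *cylindrical* if it lies in some polar cone. We denote the set of these classes by $\operatorname{Cyl}(S)$.

**Lemma 3 (polar cones).** Let $U\subset S$ be a cylinder.

**a)** The cone $\mathcal C(U)$ is open. It contains an ample $\mathbf Q$-divisor $H$ if and only if $U$ is $H$-polar.

**b)** An effective $\mathbf R$-divisor $D$ supported on $S\setminus U$ lies in the closure of $\mathcal C(U)$. If its components span $N^1(S)$, then it lies in $\mathcal C(U)$.

**Proof.** The curve $Z$ is rational, so $\operatorname{Cl}(U)=0$ and the $G_i$ span $N^1(S)$. This gives openness. A rational linear system with a positive real solution has a positive rational solution, which completes a).

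For b), note that $D+\epsilon\sum G_i\in\mathcal C(U)$ for $\epsilon>0$. If the components of $D$ span, then for small $\epsilon$ the class $D-\epsilon\sum G_i$ is a positive combination of them. ∎

**Definition 4 (polar cylinder problems).** The *adjunction problem* asks whether an ample class $H+sK_S$, with $H$ cylindrical and $s>0$, is again cylindrical. The *Cheltsov–Park–Won conjecture* asserts that if $S$ is a log del Pezzo surface and $-K_S$ is cylindrical, then every ample $\mathbf Q$-divisor on $S$ is cylindrical.

**Definition 5 (model of a cylinder).** Let $U\subset S$ be a cylinder. Choose a resolution of $S$ that is an isomorphism over $U$ and on which $U\to Z$ extends to a morphism to $\mathbf P^1$. Exactly one component $E$ of the complement of $U$ is horizontal, and it is a section.

Contract all exceptional curves other than $E$. The singularities of $S$ are rational, so by [Ar] the result is a projective $\mathbf Q$-factorial surface $Y$. It has a birational morphism $\pi:Y\to S$, which contracts at most $E$, and a fibration $Y\to\mathbf P^1$. The general fibre $f$ satisfies $E\cdot f=1$ and $K_Y\cdot f=-2$. We call $(Y,E)$ the *model* of $U$.

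## 3 Cylinders for adjoint divisors

We will replace an adjoint class by an effective divisor with the largest possible multiplicity along $E$, and find a new cylinder in its complement. Extracting a divisor along which a pair fails to be log terminal goes back to the tigers of Keel and McKernan [KMc], and was applied to cylinders in [CPW1]. Inequality (1) below is a form of the monotonicity of thinness on the valuative tree [FJ].

**Lemma 6 (adjoint boundary).** Let $(Y,E)$ be the model of a cylinder $U$. Let $H$ be ample with $H-K_S\equiv D$, where $D$ is an effective $\mathbf R$-divisor with support $S\setminus U$. Define $\Theta$ by
$$K_Y+\Theta=\pi^*(K_S+D),\qquad \pi_*\Theta=D.$$
Let $B$ be the sum of the components of $\Theta$ with coefficient at least $1$.

**a)** The divisor $\Theta$ is effective. Its only horizontal component is $E$, with coefficient $2+\pi^*H\cdot f$.

**b)** The surface $Y\setminus B$ has only cyclic quotient singularities.

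**Proof.** The coefficients of $\Theta$ away from $E$ are those of $D$. Intersecting with $f$ gives a).

Let $W\to Y$ be the minimal resolution, and let $K_W+\Theta_W$ be the pullback of $K_Y+\Theta$. This divisor is nef, and $\Theta_W$ is effective by minimality. Fix a singular fibre $\sum m_RR$ of $W\to\mathbf P^1$. Together with $E$, its components form a tree, which we root at $E$. Let $\deg R$ be the number of neighbours of $R$. Let $1-a_R$ be the coefficient of $R$ in $\Theta_W$, so that $a_R\le1$.

Consider adjacent fibre components $F$ and $F'$, with $F$ nearer to $E$. Let $T$ consist of $F'$ and all components beyond it, and put
$$\chi=\sum_{R\in T}m_R(2-\deg R).$$

*Claim 1: We have*
$$a_Fm_{F'}\le a_{F'}m_F-\chi.\tag{1}$$
The effective cycle $Z_T=\sum_{R\in T}m_RR$ satisfies $Z_T\cdot F=m_{F'}$ and $Z_T\cdot F'=-m_F$. It is orthogonal to $E$ and to all other fibre components. The adjunction formula therefore gives
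$$0\le(K_W+\Theta_W)\cdot Z_T=-\chi+a_{F'}m_F-a_Fm_{F'}.$$

*Claim 2: We have $\chi>0$. If $\deg F\ge3$, then $F'$ can be chosen so that $\chi=m_F$.*
The fibre arises from its component meeting $E$ by blowups away from $E$. Each blowup either attaches a leaf to a vertex or subdivides an edge. When a leaf is attached to $F_0$, the new edge has $\chi=m_{F_0}$. Later blowups do not change this value, and both halves of a subdivided edge inherit it. Hence $\chi>0$. A vertex has degree at most $2$ when it first appears, and its degree grows only when a leaf is attached to it. This proves the second assertion.

*Claim 3: We have b).*
If $\deg F\ge3$, then (1) and Claim 2 give $a_Fm_{F'}\le m_F(a_{F'}-1)\le0$. By (1), the inequality $a_R\le0$ then holds for every fibre component $R$ on the path from $F$ to $E$.

Let $Q\in Y\setminus E$ be a noncyclic quotient singularity. Its resolution graph has a vertex of degree at least $3$. The path from this vertex to $E$ leaves the exceptional locus of $Q$ at a vertical curve through $Q$. This curve has coefficient at least $1$, so $Q\in B$. Since $E\subset B$, the claim follows. ∎

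**Lemma 7 (cylinders in affine surfaces).** Let $V$ be an affine surface with only cyclic quotient singularities. If its smooth locus has logarithmic Kodaira dimension $-\infty$, then $V$ contains a cylinder.

**Proof.** We use the following theorem of Miyanishi and Tsunoda ([MT]; see also [Mi, Chapter 2]). Let $V_0$ be a smooth surface of logarithmic Kodaira dimension $-\infty$ whose boundary, in a normal crossing completion, is not negative definite. If $V_0$ contains no cylinder, then a dense open subset of $V_0$ has a proper birational morphism onto the complement of a finite set in $\mathbf A^2/G$. Here $G\subset GL_2(\mathbf C)$ is finite, noncyclic and without reflections.

Suppose that $V$ contains no cylinder, and apply this theorem to its smooth locus. Since $V$ contains no complete curve, the proper morphism is an isomorphism. Its inverse extends to a morphism $\mathbf A^2/G\to V$, because $\mathbf A^2/G$ is normal and $V$ is affine. The extension is birational and quasi-finite, so it is an open immersion by Zariski's main theorem. Thus $V$ has a noncyclic quotient singularity, a contradiction. ∎

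**Lemma 8 (isotropic classes).** Let $P$ be a nef real class on a smooth projective surface $W$, with $P^2=0$ and $K_W\cdot P<0$. Then $P$ is a positive multiple of a fibre of a $\mathbf P^1$-fibration.

**Proof.** By the cone theorem, $P$ is the sum of a pseudoeffective class and a positive multiple of a $K_W$-negative extremal curve $R$. Hence $P\cdot R=0$, and $R^2\le0$ by the Hodge index theorem. If $R^2=0$, then $R$ is a fibre of a ruling and is proportional to $P$. Otherwise $R$ is a $(-1)$-curve. We contract it and use induction on the Picard number. ∎

**Proposition 9 (adjoint step).** Let $(Y,E)$ be the model of a cylinder $U$, and let $H$ be an ample class with $H-K_S\in\mathcal C(U)$.

**a)** The class $H$ lies in the closure of $\operatorname{Cyl}(S)$.

**b)** If $H$ is not cylindrical, then it lies in a proper subspace of $N^1(S)$ spanned by $\pi_*E$ and the images of some curves of negative self-intersection on $Y$.

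**Proof.** Put $L=\pi^*H$, and take $\Theta$ and $B$ as in Lemma 6. Let $t$ be the largest real number for which $L-tE$ is pseudoeffective. Since $L$ is big and $f$ is nef, we have $0<t\le L\cdot f$. Let
$$L-tE\equiv P+N$$
be the Zariski decomposition. This class is not big, so $P^2=0$. For the same reason, some nonzero nef class is orthogonal to it.

*Claim 1: If $\gamma\ne0$ is nef and $(L-tE)\cdot\gamma=0$, then $E\cdot\gamma>0$ and $(K_Y+B+E)\cdot\gamma\le0$.*
We have $tE\cdot\gamma=L\cdot\gamma>0$. By Lemma 6.a, the coefficient of $E$ in $\Theta-tE$ is at least $2$. Hence $\Theta-tE\ge B+E$. Now use $K_Y+\Theta-tE\equiv L-tE$.

*Claim 2: If $P\ne0$, then $H$ is cylindrical.*
Claim 1 applies to $\gamma=P$ and gives $K_Y\cdot P<0$. Apply Lemma 8 on the minimal resolution of $Y$. The exceptional curves are orthogonal to the pullback of $P$, so the fibration descends to $Y$. Thus $P$ is a positive multiple of a general fibre $f'$ with $K_Y\cdot f'=-2$. Since $B\ge E$, Claim 1 forces $E\cdot f'=1$. The components of $N$ are orthogonal to $P$, so they lie in fibres.

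Choose a nonempty finite set of fibres containing $N$, the singular points of $Y$, and all degenerate fibres. The complement of these fibres and $E$ is a cylinder $U'$. Distributing $P$ over the chosen fibres, we represent $L$ by an effective divisor with support $Y\setminus U'$. Pushing forward gives $H\in\mathcal C(U')$.

*Claim 3: If $P=0$, then the complement of $D'=\pi_*(tE+N)$ contains a cylinder.*
We have $D'\equiv H$ and $\pi^*D'=tE+N$. Hence $Y\setminus(E\cup\operatorname{Supp}N)$ is affine. Since $Y$ is $\mathbf Q$-factorial, so is
$$V=Y\setminus(B\cup\operatorname{Supp}N).$$
Let $B'$ be the reduced divisor $Y\setminus V$, and choose $\gamma$ as in Claim 1. Every component of $N$ is orthogonal to $\gamma$, so
$$(K_Y+B')\cdot\gamma=(K_Y+B)\cdot\gamma<0.$$
A logarithmic pluricanonical form on the smooth locus of $V$ would make a positive multiple of $K_Y+B'$ effective. So there is no such form, and Lemmas 6.b and 7 give a cylinder in $V$.

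*Claim 4: We have a) and b).*
By Claim 2 we may assume that $P=0$. Both assertions then follow from Claim 3 and Lemma 3.b, since the components of $N$ have negative self-intersection. ∎

**Theorem 10 (adjunction and cylinders).** Let $S$ be a rational projective surface with quotient singularities.

**a)** If $H$ lies in the closure of $\operatorname{Cyl}(S)$, and $H+sK_S$ is ample for some $s>0$, then $H+sK_S$ lies in the closure of $\operatorname{Cyl}(S)$.

**b)** If $S$ is a log del Pezzo surface with a $(-K_S)$-polar cylinder, then every ample class outside a finite union of hyperplanes is cylindrical.

**Proof.** For a), choose cylindrical classes $H_i\to H$, and apply Proposition 9.a to $(H_i+sK_S)/s$ for large $i$.

For b), let $U$ be a $(-K_S)$-polar cylinder with model $(Y,E)$. For any ample $H$, openness gives $\epsilon H-K_S\in\mathcal C(U)$ for small $\epsilon>0$. So Proposition 9.b applies to every ample class, with the same $Y$. It remains to prove that $Y$ has finitely many negative curves.

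*Claim 1: The divisor $-K_Y$ is big.*
Choose an effective $D_0\equiv-K_S$ with support $S\setminus U$, and write $K_Y+\Theta_0=\pi^*(K_S+D_0)$. Intersecting with $f$ shows that $E$ has coefficient $2$ in $\Theta_0$. So $-K_Y$ is a positive combination of all components of $Y\setminus U$. These components span $N^1(Y)$.

*Claim 2: There are finitely many curves $R\subset Y$ with $R^2<0$.*
Write $-K_Y\equiv H_0+G$, with $H_0$ ample and $G$ effective. Suppose that $R$ is not a component of $G$. Its strict transform $\tilde R$ on the minimal resolution $W$ has negative self-intersection, so
$$H_0\cdot R\le-K_Y\cdot R\le-K_W\cdot\tilde R\le1.$$
Curves of bounded degree have finitely many numerical classes, and a negative curve is determined by its class. ∎

## 4 Ample divisors without cylinders

**Remark 11 (references).** The passage from a polar cylinder to a locally nilpotent derivation is taken from [KPZ]. Passing to the associated graded ring is the method of Makar-Limanov [ML]. Homogeneous locally nilpotent derivations on rings like the one in Lemma 14 were classified by Liendo [Li]; we give a direct proof of the case that we need.

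**Definition 12 (fork pair).** A *fork pair* $(X,C)$ consists of a projective surface $X$ with quotient singularities and a curve $C\cong\mathbf P^1$ with the following properties.

- The divisors $C$ and $-(K_X+C)$ are ample, and $C^2<1$.
- Exactly three singular points $z_1,z_2,z_3$ of $X$ lie on $C$.
- At each $z_i$, the pair is the quotient of $\mathbf A^2$ and a coordinate axis by a diagonal cyclic group acting freely outside the origin.

For $r\ge1$, let $\sigma:Y\to X$ be the blowup of distinct points $p_1,\dots,p_r\in C\setminus\{z_1,z_2,z_3\}$. Let $F_j$ be the exceptional curves and $\tilde C$ the strict transform of $C$. We keep this notation for the rest of the section, and also write $F_j$ for the image of $F_j$ when $\tilde C$ is contracted.

**Lemma 13 (surface of a fork pair).**

**a)** The curve $\tilde C$ has a contraction $\pi:Y\to S$ to a log del Pezzo surface of Picard number $\rho(X)+r-1$.

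**b)** Up to positive multiples, the ample classes in the span of $F_1,\dots,F_r$ on $S$ are the classes
$$H=\sum_j\nu_jF_j,\qquad\nu_j=1-\mu_j,\quad\mu_j>0,\quad\sum_j\mu_j=C^2.$$
They satisfy $\pi^*H=\tilde C+\sum\nu_jF_j$.

**Proof.** We have $\tilde C^2=C^2-r<0$ and $K_Y+\tilde C=\sigma^*(K_X+C)$. So $\tilde C$ spans a negative extremal ray for the purely log terminal pair $(Y,\tilde C)$. Its contraction satisfies
$$-\pi^*K_S=-\sigma^*(K_X+C)+\alpha\tilde C,\qquad\alpha=\frac{(K_X+C)\cdot C}{\tilde C^2}>0.$$
Hence $S$ is log terminal, that is, it has quotient singularities. The displayed divisor is big and is positive on every curve other than $\tilde C$. This proves a).

For $\mu_j$ as in b), the divisor $\tilde C+\sum\nu_jF_j$ has degree $0$ on $\tilde C$ and degree $\mu_j$ on $F_j$. All its coefficients are positive, and every other curve meets its support because $C$ is ample. Thus it is the pullback of an ample class.

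Conversely, an ample class in the span pulls back to $c\tilde C+\sum c_jF_j$. Its image $cC$ on $X$ is big, so we may scale to $c=1$. Intersecting with $F_j$ and $\tilde C$ gives the stated conditions. ∎

Fix such an $H$ with rational coefficients, and an integer $n>0$ with all $n\nu_j\in\mathbf Z$. Consider the ring
$$R=\bigoplus_{m\in n\mathbf Z_{\ge0}}H^0(S,mH)\,s^m.$$
A nonzero function $a\in H^0(S,mH)$ has no pole on $X$ outside $C$. Its pole order $d(a)$ along $C$ lies in $[0,m]$. Let $A$ be the associated graded ring of $R$ for this pole order. It is graded by the points of the lattice $\Lambda=n\mathbf Z\times\mathbf Z$ in the cone
$$\omega=\{(m,d):0\le d\le m\}.$$
Choose a rational function $w$ on $X$ with a simple pole along $C$. Then $\mathfrak d=(C+\operatorname{div}w)|_C$ is a $\mathbf Q$-divisor of degree $C^2$. Put
$$\mathfrak D(m,d)=d\,\mathfrak d-\sum_j\max(0,d-\nu_jm)\,p_j.$$

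**Lemma 14 (leading terms).**

**a)** The coefficients of $\mathfrak d$ at $z_1,z_2,z_3$ are not integers.

**b)** The degree of $\mathfrak D$ is zero on the boundary of $\omega$ and positive in its interior.

**c)** Writing $\chi^u$ for the monomial of weight $u$, we have
$$A=\bigoplus_{u\in\omega\cap\Lambda}H^0(C,\lfloor\mathfrak D(u)\rfloor)\,\chi^u\subset\mathbf C(C)[\Lambda].$$

**Proof.** Near $z_i$, let the group of order $q\ge2$ act by $(x,y)\mapsto(\zeta x,\zeta^by)$, with $\gcd(b,q)=1$ and $C$ given by $y=0$. A local equation of $C+\operatorname{div}w$ on the cover has the same character as $y$. Its order along the axis $y=0$ at the origin is therefore congruent to $b$ modulo $q$. The coefficient of $\mathfrak d$ is this order divided by $q$, which proves a).

On $\omega$ we have $\max(0,d-\nu_jm)\le d\mu_j$, with equality exactly when $d=0$ or $d=m$. Summing over $j$ gives b).

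For c), consider the integral divisor
$$L_{m,d}=d\tilde C+\sum_j\min(d,\nu_jm)F_j.$$
The functions in $H^0(S,mH)$ of pole order at most $d$ form $H^0(Y,L_{m,d})$. The map $a\mapsto(a/w^d)|_C$ gives an exact sequence
$$0\to\mathcal O_Y(L_{m,d}-\tilde C)\to\mathcal O_Y(L_{m,d})\to\mathcal O_C(\lfloor\mathfrak D(m,d)\rfloor)\to0.$$
At $z_i$, exactness follows by taking invariants of the restriction sequence on $\mathbf A^2$.

The effective divisor $L_{m,d}$ is nonnegative on each $F_j$, and on $\tilde C$ by b). So it is nef, and $L_{m,d}-\tilde C-K_Y$ is nef and big. Kawamata–Viehweg vanishing on the log terminal surface $Y$ gives $H^1(Y,L_{m,d}-\tilde C)=0$. The restriction map is therefore surjective on global sections, and c) follows. ∎

**Proposition 15 (no homogeneous derivation).** The ring $A$ has no nonzero locally nilpotent derivation that is homogeneous for the grading by $\Lambda$.

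**Proof.** Let $\delta$ be such a derivation. We use two standard facts [Fr, Chapter 1]. The kernel of $\delta$ has transcendence degree one less than $A$, hence $2$. It also contains every factor of each of its nonzero elements.

By Lemma 14, the fraction field of $A$ is that of $\mathbf C(C)[\Lambda]$. We extend $\delta$ to this field and choose a coordinate $x$ on $C$.

*Claim 1: The kernel contains a nonzero element $g\chi^u$ with $u$ in the interior of $\omega$.*
The kernel is a graded subring. If all its weights were on the boundary, they would lie on a single ray. The graded pieces there have dimension at most one, so the kernel would have transcendence degree at most one.

*Claim 2: We have $\delta x\ne0$.*
Otherwise $\delta$ kills $\mathbf C(C)$ and $\chi^u$, and hence every piece $A_{lu}$ with $l\ge1$. For any weight $u'$, Lemma 14 gives $A_{lu-u'}\ne0$ for large $l$. Every nonzero homogeneous element thus divides a nonzero element of the kernel. This forces $\delta=0$.

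Let $\mathbf K$ be an algebraic closure of the fraction field of $A$. The homomorphism $\varepsilon=\exp(\tau\delta):A\to A[\tau]$ extends to an embedding of that field in $\mathbf K(\tau)$. By Claim 2, the function $\varepsilon(x)$ defines a nonconstant morphism $\varphi:\mathbf P^1_{\mathbf K}\to C_{\mathbf K}$.

Fix $\tau_0\in\mathbf A^1(\mathbf K)$. Let $z=\varphi(\tau_0)$, and let $e$ be the ramification index at $\tau_0$. Define a linear map $\ell:\Lambda\to\mathbf Z$ by $\ell(u')=\operatorname{ord}_{\tau_0}\varepsilon(\chi^{u'})$. A subscript $z$ will denote the coefficient of a divisor at $z$.

*Claim 3: We have $\ell(u')\ge e\,\mathfrak D(u')_z$ for every lattice point $u'$ in the interior of $\omega$.*
After multiplying $u'$, we may assume that $\mathfrak D(u')$ is integral. It has positive degree on $\mathbf P^1$, so some $g'\chi^{u'}\in A$ has $\operatorname{ord}_zg'=-\mathfrak D(u')_z$. Its image under $\varepsilon$ is a polynomial, so $e\operatorname{ord}_zg'+\ell(u')\ge0$.

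*Claim 4: The point $z$ is outside the support of $\operatorname{div}g+\mathfrak D(u)$. If $z$ is one of the $z_i$, then $e\ge2$.*
The polynomial $\varepsilon(g\chi^u)$ is a nonzero constant. Therefore
$$0=e\bigl(\operatorname{ord}_zg+\mathfrak D(u)_z\bigr)+\bigl(\ell(u)-e\,\mathfrak D(u)_z\bigr).$$
Both terms are nonnegative, so both vanish. The vanishing of the first is the first assertion.

If $z=z_i$, then $\mathfrak D(m,d)_z=d\,\mathfrak d_z$ is linear in $(m,d)$. The linear function $\ell-e\,\mathfrak D_z$ is nonnegative on $\omega$ and vanishes at the interior point $u$. It is thus identically zero. Hence $e\,\mathfrak d_z=\ell(0,1)\in\mathbf Z$, and Lemma 14.a gives $e\ge2$.

*Claim 5: No such $\varphi$ exists.*
The divisor $\operatorname{div}g+\mathfrak D(u)$ has positive degree. Put a point of its support at infinity. By Claim 4, $\varphi$ is then a polynomial, say of degree $N\ge1$. At least two of $z_1,z_2,z_3$ are finite, and all their preimages are ramified. Each of these two fibres contributes at least $N/2$ zeros to $\varphi'$, counted with multiplicity. This contradicts $\deg\varphi'=N-1$. ∎

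**Theorem 16 (obstruction).** Let $S$ be obtained from a fork pair as in Lemma 13. No ample $\mathbf Q$-divisor in the span of $F_1,\dots,F_r$ is cylindrical.

**Proof.** Let $H$ be as in Lemma 13.b. Suppose that $D\sim_{\mathbf Q}H$ is effective and that $U=S\setminus\operatorname{Supp}D\cong Z\times\mathbf A^1$. Choose $n$ so divisible that $nD$ is the zero divisor of an element $h\in R$ of degree $n$. Then
$$R[h^{-1}]=\mathcal O(U)[h,h^{-1}].$$
Let $\xi$ be differentiation along $\mathbf A^1$, extended by $\xi h=0$. The ring $R$ is finitely generated, so $\partial=h^l\xi$ preserves $R$ for large $l$. It is a nonzero homogeneous locally nilpotent derivation.

For a nonzero homogeneous element $a=bh^j$ with $b\in\mathcal O(U)$, we have $\partial a/a=h^l\,\xi(b)/b$. The form $db/b$ has at most a simple pole along $C$, and $\xi$ is a fixed rational vector field. Hence the integers $d(\partial a)-d(a)$, for $\partial a\ne0$, have a maximum $c$.

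Send the leading term of $a$ to the class of $\partial a$ in pole order $d(a)+c$. This defines a homogeneous derivation of $A$. It is nonzero by the choice of $c$, and locally nilpotent because $\partial$ is. This contradicts Proposition 15. ∎

## 5 Examples of log del Pezzo surfaces

**Theorem 17 (counterexamples).** For each $r\ge1$ and each odd $k\ge3$, there is a log del Pezzo surface $S_{k,r}$ of Picard number $r+1$ with the following properties.

**a)** It has a $(-K)$-polar cylinder.

**b)** Some rational hyperplane meets its ample cone and contains no cylindrical $\mathbf Q$-divisor.

In particular, the Cheltsov–Park–Won conjecture is false.

**Proof.** In $\mathbf P(1,2,k)$, with coordinates $x_0,x_1,x_2$, consider the smooth rational curve
$$C_0=\{x_1x_2=x_0^{k+2}\}.$$
In the chart $x_0=1$, the functions $u=1-x_1$ and $v=x_1x_2-1$ are local coordinates at $(1:1:1)$. Let $X$ be the weighted blowup of this point, with weight $2$ for $u$ and weight $k+4$ for $v$.

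Let $F$ be the exceptional curve, $C$ the strict transform of $C_0$, and $M$ the pullback of $\mathcal O(1)$. Then
$$M^2=\frac1{2k},\qquad M\cdot F=0,\qquad F^2=-\frac1{2(k+4)},$$
$$C\equiv(k+2)M-(k+4)F,\qquad K_X\equiv-(k+3)M+(k+5)F.$$
It follows that $C^2=2/k$, $C\cdot F=1/2$ and $-(K_X+C)\equiv M-F$.

*Claim 1: The curve $C$ passes through exactly three singular points, each of the form required in Definition 12.*
On the covering chart at $(0:1:0)$, use the coordinates $x_0$ and $x_2-x_0^{k+2}$. The group has order $2$ and weights $(1,1)$. At $(0:0:1)$, use $x_0$ and $x_1-x_0^{k+2}$. The group has order $k$ and weights $(1,2)$.

The third point is $C\cap F$. It is the origin of the chart $u=\tilde u^2$, $v=\tilde u^{k+4}\tilde v$, where the group has order $2$ and weights $(1,1)$. In each case $C$ is given by the vanishing of the second coordinate.

*Claim 2: The divisors $C$ and $-(K_X+C)$ are ample.*
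Let $G\subset X$ be the strict transform of the closure of the irreducible affine curve
$$x_2=1+u+\dots+u^{(k+1)/2}.$$
This curve has weighted degree $k+1$. Its local equation at the centre of the blowup is $v+u^{(k+3)/2}=0$, which has weighted order $k+3$. Hence $G\equiv(k+1)M-(k+3)F$, and
$$C\cdot G=\frac1k,\qquad(k+3)C\equiv(k+4)G+2M.$$
The second relation shows that $C$ is positive on every curve other than $F$ and $G$. It is positive on those two as well, and $C^2>0$. So $C$ is ample. Finally, $(k+4)(M-F)\equiv C+2M$ is the sum of an ample class and a nef class.

Thus $(X,C)$ is a fork pair with $\rho(X)=2$. Let $S=S_{k,r}$ be the surface obtained from it in Lemma 13. We use the same letters for curves and their transforms on $S$.

*Claim 3: We have b).*
The classes of $F_1,\dots,F_r$ are independent and span a hyperplane in $N^1(S)$. It meets the ample cone by Lemma 13.b, and Theorem 16 applies to it.

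*Claim 4: We have a).*
Let $\Gamma$ be the curve $x_1=0$, which avoids all the blown-up points. On $X$ we have
$$(k+2)(M-F)\equiv C+2F,\qquad(k+2)\Gamma\equiv2C+2(k+4)F.$$
Pull back to $Y$, use $-K_Y\equiv\tilde C+\sigma^*(M-F)$, and push forward to $S$. This gives
$$-(k+2)K_S\equiv2F+\sum_jF_j,\qquad(k+2)\Gamma\equiv2(k+4)F+2\sum_jF_j.$$
For rational $\epsilon$ with $0<\epsilon<1/(k+4)$, we obtain
$$-(k+2)K_S\equiv\epsilon(k+2)\Gamma+\bigl(2-2\epsilon(k+4)\bigr)F+(1-2\epsilon)\sum_jF_j,$$
with all coefficients positive. The complement of this divisor is $\mathbf P(1,2,k)\setminus(C_0\cup\Gamma)$. In the chart $x_1=1$, put $y=x_2-x_0^{k+2}$. The complement is then
$$\operatorname{Spec}\mathbf C[x_0,y^{\pm1}]^{\{\pm1\}}=\operatorname{Spec}\mathbf C[y^{\pm2},x_0y]\cong(\mathbf A^1\setminus\{0\})\times\mathbf A^1,$$
which is a cylinder. ∎

**Example 18 (Picard number two).** Take $k=3$ and $r=1$, so that $\tilde C^2=-1/3$. On the minimal resolution of $Y$, the curve $\tilde C$ becomes a $(-2)$-curve with three arms, of types $A_1$, $A_1$ and $A_2$. It therefore contracts to a $D_5$ point. The only other singular point of $S_{3,1}$ lies on $F$ and has type $\frac17(1,3)$. We find
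$$K_S^2=6-\frac{64}{14}-1=\frac37.$$
The curve $F_1$ is ample, and $-5K_S\equiv F_1+2F$. The divisor $F_1+2F$ is cylindrical, while $F_1$ is not. By Theorem 10.b, only finitely many rays of the ample cone fail to be cylindrical.

**Remark 19 (sharpness).** The conjecture is trivial in Picard number one, so Theorem 17 covers every Picard number in which it can fail. Theorems 10.b and 17 together show that the exceptional set has codimension at least one, and that codimension one occurs. Every $S_{k,r}$ has a noncyclic singular point. We do not decide whether the conjecture holds without exception when all singularities are cyclic.
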